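# Optimizing spread dynamics on graphs of large degree: a cube-root law and an algorithm that attains it

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the deterministic Linear Threshold model one looks for the cheapest set of seeds that triggers a global cascade. Altarelli, Braunstein, Dall'Asta and Zecchina introduced a Max-Sum algorithm for this problem and gave numerical evidence that it performs well on random regular graphs. We determine the optimum on these graphs to second order in the degree, and give a linear-time algorithm that provably attains it. For degree $d$ and threshold $\alpha d$, the least density of seeds that activates every node within $T\ge2$ steps is

$$\alpha-\left(\frac{I(\alpha)^2}{\kappa_T\,d}\right)^{1/3}+O\!\left(\sqrt{\frac{\log d}{d}}\right),$$

where $I$ is the Gaussian isoperimetric profile, $\kappa_2=1$, $\kappa_{T+1}=1-2/(3\sqrt{3\kappa_T})$ and $\kappa_\infty=1/3$. The algorithm uses two rounds of messages, and its guarantee holds on every regular graph of girth at least five. We also find the optimal trade-off between cost and revenue, prove that it is all-or-nothing, and extend the unbounded-time result to independent thresholds with a general distribution.

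## I. Introduction

Threshold rules are among the simplest descriptions of how an innovation or a failure travels through a network [1]. Their behavior from random initial conditions is well understood. Much less is known about the best initial condition. Activation is cooperative, so the submodularity that justifies greedy methods [2] is absent, and in the worst case the problem is hard even to approximate [3].

Altarelli, Braunstein, Dall'Asta and Zecchina [4] rewrote the dynamics as a constraint-satisfaction problem on activation times and derived a Max-Sum algorithm for it. On random regular graphs it outperformed greedy selection and simulated annealing. They expected its solutions to be nearly optimal, but this expectation rests on a decorrelation assumption and on the convergence of the iteration, and neither is proved.

Here we prove that an efficient algorithm is nearly optimal when the degree $d$ is large and thresholds are proportional to it. With threshold $\alpha d$, a complete graph needs seed density about $\alpha$. On a random regular graph, random seeding saves only $O(\sqrt{\log d/d})$ with respect to this value. We show that optimal seeding saves an amount of order $d^{-1/3}$, and we compute the constant for every time horizon. For the majority rule with unbounded time, the optimal density is

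$$\frac12-\left(\frac{3}{2\pi d}\right)^{1/3}+O\!\left(\sqrt{\frac{\log d}{d}}\right).$$

Section II reviews earlier work and defines the model. Section III derives the algorithm, together with a converse inequality that applies to every seed set. Section IV combines the two to obtain the results. Three technical arguments are given in the appendices.

## II. The Spread Optimization Problem

### A. Related Work

Guggiola and Semerjian [5] refined the approach of [4] by including replica symmetry breaking. They obtained heuristic predictions for the optimal density on random regular graphs, with a large-degree expansion for threshold $d-1$. Jankola et al. [6] recently applied related methods to reversible majority dynamics. Rigorous asymptotic results have mostly concerned a fixed threshold, on expanders [7] and on Erdős–Rényi graphs [8, 9].

Less is known for a threshold $\theta=\alpha d$. Activating the nodes in random order, and seeding those with too few earlier neighbors, gives density at most $\lceil\theta\rceil/(d+1)$ on any $d$-regular graph [10, 11]. The critical density for random seeds on random regular graphs was found by Balogh and Pittel [12]. Hoeffding's inequality, applied to their fixed-point equation, shows that it is at least $\alpha-2\sqrt{\log d/d}$ for large $d$. For heterogeneous thresholds, Cianfanelli et al. [13] optimize among interventions that use only the statistics of the network.

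On the other side, edge counting gives the lower bound $1-d/(2\theta)$ [14], and Chang and Lyuu [15] proved a lower bound of order $\alpha$ on Erdős–Rényi graphs. We know of no earlier result, rigorous or heuristic, that identifies the $d^{-1/3}$ correction.

We borrow three ideas. The random order and the final repair step come from [10, 11]. Thresholding a sum of random variables held by the neighbors is a familiar device in local algorithms for Max-Cut [16, 17]. Lower bounds obtained by examining the first nodes to activate appear in [7, 8]. The new ingredient is to let a small set of early nodes bias the choice of all the seeds, and to prove that no strategy does appreciably better.

### B. The Linear Threshold model

Let $G$ be a $d$-regular graph on a set $V$ of $n$ nodes, with unit weights. Write $e(X,Y)$ for the number of ordered adjacent pairs in $X\times Y$. From a seed set $S$ the active set evolves by

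$$A_0=S,\qquad A_{t+1}=A_t\cup\{v: e(v,A_t)\ge\theta_v\}.$$

Let $m_T(G)$ be the least $|S|$ for which $A_T=V$, where $T=\infty$ is allowed. With uniform cost $c$ and revenue $r$, the energy minimized in [4] is

$$\mathscr E_T(S)=c|S|-r|A_T|.$$

Each node has an independent *label* $U_v$, uniform on $[0,1)$, and threshold $\theta_v=d\,q(U_v)$. Here $q$ is a fixed nondecreasing right-continuous function with values in $[0,\bar q]$, where $\bar q<1$. This represents independent fractional thresholds with any law on $[0,\bar q]$. If only the thresholds are given, the algorithm samples the labels from their conditional law. Uniform thresholds correspond to $q\equiv\alpha$.

Throughout, $d$ is fixed and sufficiently large. The expressions "with high probability" (w.h.p.) and $o(1)$ refer to $n\to\infty$ with $nd$ even. Constants in $O(\cdot)$ may depend on $q$ and on other fixed parameters, but not on $d$, $T$ or $n$. We set

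$$\omega=\sqrt{\log d/d}.$$

Let $Z$ be a standard Gaussian, with density $\varphi$ and distribution function $\Phi$. Define

$$z_p=\Phi^{-1}(1-p),\qquad I(p)=\varphi(z_p),\qquad \psi(z)=\mathbb E(Z-z)_+=\varphi(z)-z(1-\Phi(z)).$$

Then

$$\psi(z_p)+p\,z_p=I(p).\tag{1}$$

The function $I$ is concave, symmetric about $1/2$, and zero at $0$ and $1$. Hence $|I(p)-I(p')|\le I(|p-p'|)$. Also $I(s)=O(s\sqrt{\log(1/s)})$ as $s\to0$.

Besides the Hoeffding and Azuma inequalities, we use three published facts.

**(F1)** Let $X$ be a sum of independent variables with values in $[0,M]$, and let $X'$ be Gaussian with the same mean and variance. Then $|\mathbb Ef(X)-\mathbb Ef(X')|\le M\,\mathrm{Lip}(f)$ for every Lipschitz $f$. This follows from the $L^1$ Berry–Esseen bound [18].

**(F2)** By Friedman's theorem [19] and the expander mixing lemma, w.h.p. the random $d$-regular graph satisfies, for all $X,Y\subseteq V$,

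$$e(X,Y)\le \frac{d|X||Y|}{n}+2\sqrt{d|X||Y|}.$$

**(F3)** For fixed $d$, any event that holds w.h.p. in the pairing model holds w.h.p. for the random $d$-regular graph. This graph has a bounded expected number of cycles of length at most four, and has none with probability bounded away from zero [20].

## III. The Message-Passing Approach

### A. Mapping on a scheduling problem

In [4] the activation times are unknowns, optimized on the given graph. We instead fix the order of activation from the labels, and use the graph only to choose the seeds.

A *plan* consists of three measurable functions $\ell,a,p:[0,1)\to[0,1]$ with $\ell(u)\le u$. A node of label $u$ is to be activated by the seeds and by the nodes of label below $\ell(u)$. It is itself seeded with probability about $p(u)$. It asks that an extra fraction $a(u)$ of its neighbors be seeds, and we call $a(u)$ its *request*.

The plan is *admissible* if, for some $\Lambda>0$ independent of $d$, the following hold.

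- **(P1)** For some $u_0$, we have $a=0$ on $[u_0,1)$ and $p=0$ on $[0,u_0)$.
- **(P2)** For all $u$, $\;q(u)\le \ell(u)+\int_{\ell(u)}^1p+a(u)$.
- **(P3)** $\;d\int_0^1a^2\le\Lambda^2$, $\;\int_0^1I(p)\ge\Lambda-O(d^{-1/6})$, and $\sup a=O(d^{-1/3})$.

Condition (P3) is a budget on the requests. Each node will add up the requests of its neighbors, obtaining a nearly Gaussian score of standard deviation about $\Lambda$, and will become a seed if the score is high. A request $a$ then raises a neighbor's seeding probability by about $aI(p)/\Lambda$, which averages to $a$. So requests within the budget can all be granted at almost no cost in seeds.

### B. The algorithm and its time complexity

Let

$$Y'=a(U_1)+\dots+a(U_{d-1})+\nu Z,$$

where the terms are independent and $\nu>0$ is chosen so that $\operatorname{Var}Y'=\Lambda^2+d^{-1/6}$. By (P3), $\nu^2\ge d^{-1/6}$. Define $t(u)\in[-\infty,\infty]$ by $\mathbb P(Y'>t(u))=p(u)$, and put $\gamma=2\omega/(1-\bar q)$.

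1. Each node $w$ sends $a(U_w)$ to its neighbors. Each node $v$ draws a standard Gaussian $Z_v$ and computes $Y_v=\sum_{w\sim v}a(U_w)+\nu Z_v$.
2. Node $v$ joins $S_0$ if $Y_v>t(U_v)$, or if an independent coin of bias $\gamma$ succeeds.
3. Each node tells its neighbors its label and whether it lies in $S_0$. A neighbor $v$ *helps* $w$ if $v\in S_0$ or $U_v<\ell(U_w)$. Let $R$ be the set of nodes $w$ with fewer than $\theta_w$ helpers.
4. Output $S=S_0\cup R$.

The functions $\ell,a,t$ do not depend on $G$ or $n$. Given them, the algorithm takes $O(d)$ operations per node in total. For comparison, each Max-Sum iteration in [4] takes $O(Td\theta^2)$ operations per node.

### C. Derivation of the performance guarantee

Let $n_4$ be the number of nodes that lie on a cycle of length at most four.

**Proposition 1.** *For an admissible plan and any $d$-regular graph, the output $S$ activates all nodes. It does so by time $T$ if $\ell$ takes at most $T$ values. Moreover*

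$$\mathbb E|S|\le\Big(\int_0^1p+O(\omega)\Big)n+n_4,$$

*and $|S|=\mathbb E|S|+o(n)$ w.h.p.*

*Proof.* A node $w\notin S$ has at least $\theta_w$ helpers. Each helper $v$ is a seed or satisfies $\ell(U_v)\le U_v<\ell(U_w)$. By induction, the nodes with the $j$-th smallest value of $\ell(U_w)$ are active by time $j$. This proves the first two claims.

Appendix A shows that $Y'$ has a density bounded by $O(1)$, and that for all $u,u'$

$$\mathbb P\big(Y'+a(u)>t(u')\big)\ge p(u')+\frac{a(u)\,I(p(u'))}{\Lambda}-O(d^{-1/2}).\tag{2}$$

By Cauchy–Schwarz, $\int a\le\Lambda/\sqrt d$. The density bound therefore gives

$$\mathbb P(v\in S_0)\le\int_0^1 p+O(d^{-1/2})+\gamma.$$

Now take $w$ on no cycle of length at most four, and condition on $U_w=u$. Whether a neighbor $v$ helps $w$ depends only on the variables at $v$ and at its other $d-1$ neighbors. These sets of nodes are disjoint for different $v$. So the number of helpers is binomial with $d$ trials.

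Let $\pi$ be the probability that $v$ helps $w$ when the coin is ignored. By (2),

$$\pi\ge\ell(u)+\int_{\ell(u)}^1p+\frac{a(u)}{\Lambda}\int_{\ell(u)}^1I(p)-O(d^{-1/2}).$$

If $a(u)>0$, then $\ell(u)\le u<u_0$, so by (P1) the last integral equals $\int_0^1I(p)$. Thus (P3) and (P2) give $\pi\ge q(u)-O(d^{-1/2})$.

With the coin, the probability becomes $\pi+\gamma(1-\pi)$. This is increasing in $\pi$, so it is at least

$$q(u)-O(d^{-1/2})+\gamma(1-\bar q)\ge q(u)+\omega.$$

Hoeffding's inequality gives $\mathbb P(w\in R)\le e^{-2d\omega^2}=d^{-2}$. The bound on $\mathbb E|S|$ follows.

Finally, the variables at one node affect the output only within distance two, so they change $|S|$ by at most $1+d^2$. Azuma's inequality gives the concentration. ∎

### D. A converse inequality

The next statement shows that on a random graph no choice of seeds can exceed the budget in (P3) by much. It is proved in Appendix B.

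**Proposition 2.** *There is an absolute constant $C$ with the following property. Fix $\delta\in[1/d,1]$, $M\in[d^{-1/2},1]$, and real numbers $\zeta_v$ that may depend on the labels but not on the graph. Then w.h.p. the random $d$-regular graph satisfies*

$$\frac1n\sum_{i=1}^ka_i\Big[e(w_i,S\cup B_i)-\frac dn|S\cup B_i|\Big]\le\sigma\,\Gamma(S)+CM(1+\delta d\omega)\tag{3}$$

*simultaneously for all $S\subseteq V$, all $k\le\delta n$, all distinct nodes $w_1,\dots,w_k$, all weights $a_i\in[0,M]$, and all sets*

$$B_i=\{v:U_v<u_i\}\cup\{w_1,\dots,w_{k_i}\},\qquad u_i\in[0,1],\quad 0\le k_i\le k.$$

*Here*

$$\sigma^2=\frac dn\sum_i a_i^2,\qquad \Gamma(S)=\frac1n\sum_v\big[\psi(\zeta_v)+\zeta_v\mathbf 1_S(v)\big].$$

Note that $\Gamma(S)\ge0$, because $\psi(z)\ge\max(0,-z)$.

## IV. Results

### A. Uniform thresholds and finite time horizon

For $T\ge2$ let

$$\kappa_T=\min_{0=b_0\le\dots\le b_{T-1}=1}\;\sum_{j=1}^{T-1}(b_j-b_{j-1})(1-b_{j-1})^2,$$

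and put $\kappa_\infty=1/3$. The sum is an upper Riemann sum for $\int_0^1(1-b)^2db$, so

$$\frac13\le\kappa_T\le\frac13+\frac1{T-1}.$$

Clearly $\kappa_2=1$. Separating the first interval and rescaling the others gives

$$\kappa_{T+1}=\min_{0\le y\le1}\big(1-y+\kappa_Ty^3\big)=1-\frac{2}{3\sqrt{3\kappa_T}}.$$

**Theorem 1.** *Let all thresholds equal $\alpha d$, with $\alpha\in(0,1)$ fixed. For $T\in\{2,3,\dots,\infty\}$ put*

$$x_T=\left(\frac{I(\alpha)^2}{\kappa_Td}\right)^{1/3}.$$

*(a) On every $d$-regular graph, the algorithm with a suitable plan returns a set that activates all nodes by time $T$ and has expected size at most $(\alpha-x_T+O(\omega))n+n_4$.*

*(b) Fix $\eta\in(0,1-\alpha]$. On the random $d$-regular graph, w.h.p., for every $T$, each seed set with $|A_T|\ge(\alpha+\eta)n$ has at least $(\alpha-x_T-O(\omega))n$ nodes.*

*Consequently, on the random $d$-regular graph, both $m_T(G)$ and the size of the output equal $(\alpha-x_T+O(\omega))n$ w.h.p.*

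*Proof of (a).* Write $x=x_T$. For finite $T$, take a partition $(b_j)$ attaining $\kappa_T$. Set $\ell(u)=xb_{j-1}$ on $[xb_{j-1},xb_j)$ and $\ell(u)=x$ on $[x,1)$, so that $\ell$ takes at most $T$ values. For $T=\infty$, set $\ell(u)=\min(u,x)$. In both cases put

$$a=x-\ell,\qquad p=\frac{\alpha-x}{1-x}\,\mathbf 1_{[x,1)},\qquad\Lambda=I(\alpha).$$

Then (P1) holds with $u_0=x$, and (P2) holds with equality. Also $\sup a=x$, $\;d\int a^2=d\kappa_Tx^3=\Lambda^2$, and $\int I(p)=\Lambda-O(x)$, which gives (P3). Since $\int p=\alpha-x$, Proposition 1 proves the claim.

*Proof of (b).* Assume that (F2) holds, and that (3) holds with $\zeta_v=z_\alpha$ and $M=\delta=2x_\infty$. The dynamics stops in finite time and $x_T\le x_\infty$, so it suffices to treat finite $T$.

Write $|S|=(\alpha-x)n$. We must show $x\le x_T+O(\omega)$. Adding seeds only enlarges the active sets, and the claimed bound is well below $2x_\infty$, so we may assume $x\le2x_\infty$.

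Let $\beta_t=|A_t\setminus S|/n$. If $\beta_{T-1}<x$, then $|A_{T-1}|<\alpha n$, and the set $W=A_T\setminus A_{T-1}$ has at least $\eta n$ nodes. Each of them has at least $\alpha d$ neighbors in $A_{T-1}$, so (F2) gives

$$(x-\beta_{T-1})\,d|W|\le2\sqrt{d|W|n}.$$

In all cases, therefore,

$$\beta_{T-1}\ge y:=x-\frac{2}{\sqrt{\eta d}}.$$

We may assume $y\ge x_T$, since otherwise we are done.

Let $w_1,\dots,w_k$ be the first $k=\lfloor yn\rfloor$ non-seeds to activate, breaking ties arbitrarily. All of them are active by time $T-1$. If $w_i$ activates at time $t$, put

$$a_i=y-\beta_{t-1},\qquad B_i=A_{t-1}\setminus S.$$

The bracket in (3) is at least $d(x-\beta_{t-1})\ge da_i$. So the left side of (3) is at least $\sigma^2$.

The numbers $\min(\beta_t/y,1)$, for $0\le t\le T-1$, form a partition as in the definition of $\kappa_T$. Hence

$$\sigma^2\ge d\kappa_Ty^3-o(1)=I(\alpha)^2(y/x_T)^3-o(1).$$

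In particular $\sigma\ge I(\alpha)-o(1)$.

By (1), $\Gamma(S)=I(\alpha)-xz_\alpha=I(\alpha)+O(d^{-1/3})$. The last term in (3) is $O(d^{1/3}\omega)$. Dividing (3) by $\sigma$ gives

$$\sigma\le I(\alpha)+O(d^{1/3}\omega).$$

Thus $(y/x_T)^{3/2}\le1+O(d^{1/3}\omega)$, and $x\le x_T+O(\omega)$.

The final statement follows from (a), from (b) with $\eta=1-\alpha$, and from (F3). ∎

Two time steps already achieve a fraction $3^{-1/3}\approx0.69$ of the largest possible saving. Since $x_\infty-x_T=O(d^{-1/3}/T)$, a horizon of order $d^{1/6}$ achieves all of it, up to the error term.

The theorem also settles an extremal question. By (F3), some graphs of girth at least five satisfy (b). Together with (a), this gives

$$\sup\Big\{\frac{m_T(G)}{|V|}: G\text{ is $d$-regular of girth at least }5\Big\}=\alpha-x_T+O(\omega).$$

### B. Spread maximization

We now minimize the energy without requiring full activation. In [4] the optimum was observed to jump abruptly as the seed cost varies. At large degree this can be proved.

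**Theorem 2.** *Fix $c,r>0$ and uniform thresholds $\alpha d$. On the random $d$-regular graph, w.h.p.,*

$$\frac1n\min_S\mathscr E_T(S)=\min\{0,\;c(\alpha-x_T)-r\}+O(\omega).$$

*The better of the empty set and the output of the algorithm attains this value. If $c>r$, every minimizer is either empty or activates a fraction $1-O(\omega)$ of the nodes.*

*Proof.* The empty set has energy zero, and Theorem 1 gives the energy of the output. This proves the upper bound.

Suppose $c\le r$. The set $S\cup(V\setminus A_T)$ activates all nodes by time $T$, so $\mathscr E_T(S)\ge c\,m_T(G)-rn$. Theorem 1 then gives the lower bound.

Suppose $c>r$, and choose $\eta\in(0,1-\alpha]$ with $r(\alpha+\eta)<c(\alpha-2\eta)$. We claim that every nonempty $S$ with $|A_T|<(\alpha+\eta)n$ has positive energy. This is immediate if $|S|>(\alpha-2\eta)n$.

Otherwise, let $W$ consist of the first $k$ non-seeds to activate, for any $k\le\eta n$ for which they exist. Then $|S\cup W|\le(\alpha-\eta)n$ and $e(W,S\cup W)\ge\alpha dk$. By (F2),

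$$\eta dk\le2\sqrt{dk(|S|+k)},$$

so $k\le8|S|/(\eta^2d)$ for large $d$. This bound is below $\lfloor\eta n\rfloor$, so it applies to the whole cascade. The energy is therefore at least $|S|\big(c-r-8r/(\eta^2d)\big)>0$, as claimed.

A nonempty minimizer thus has $|A_T|\ge(\alpha+\eta)n$. By Theorem 1(b),

$$\mathscr E_T(S)\ge\big(c(\alpha-x_T)-r-O(\omega)\big)n+r|V\setminus A_T|.$$

This proves the lower bound. Comparing it with the upper bound gives $|V\setminus A_T|=O(\omega)n$. ∎

### C. Role of heterogeneous thresholds

Let $q$ now be general and $T=\infty$. Put

$$g(u)=q(u)-u\quad(u<1),\qquad g(1)=0.$$

The function $g$ is upper semicontinuous. Its maximum $\rho_*$ is the seed density required in Granovetter's fully mixed model. We assume $\rho_*>0$.

Let $\hat g$ be the least nonincreasing concave majorant of $g$ on $[0,1]$, and let $\hat p$ be minus its right derivative. Since $g(u)\le\bar q(1-u)$, we have

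$$\hat g(0)=\rho_*,\qquad \hat g(u)=\int_u^1\hat p,\qquad 0\le\hat p\le\bar q.$$

Define $\Lambda>0$ and $\xi=\xi(d)>0$ by

$$\Lambda=\int_0^1I(\hat p(u))\,du,\qquad d\int_0^1\big(g(u)-\rho_*+\xi\big)_+^2\,du=\Lambda^2.\tag{4}$$

If $u_*$ maximizes $g$, then $u_*<1$ and $g(u_*+s)\ge\rho_*-s$. Hence $\xi\le(3\Lambda^2/d)^{1/3}$ for large $d$.

**Theorem 3.** *For every such $q$ and every fixed $\varepsilon>0$, w.h.p. the random $d$-regular graph satisfies*

$$\rho_*-(1+\varepsilon)\xi-O(\omega)\le\frac{m_\infty(G)}n\le\rho_*-\xi+O(\omega).$$

*The algorithm attains the upper bound w.h.p., on this graph and on any sequence of $d$-regular graphs with $n_4=o(n)$.*

*Proof.* The lower bound is proved in Appendix C. For the upper bound, choose $u_0$ with $\hat g(u_0)=\rho_*-\xi$, and take

$$\ell(u)=u,\qquad a=(g-\rho_*+\xi)_+,\qquad p=\hat p\,\mathbf 1_{[u_0,1)}.$$

On $[u_0,1)$ we have $g\le\hat g\le\rho_*-\xi$, which gives (P1). Next,

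$$\int_u^1p=\min(\hat g(u),\rho_*-\xi)\ge g(u)-a(u),$$

which gives (P2).

The function $\hat p-p$ has integral $\xi$, so Jensen's inequality gives

$$\int_0^1I(p)=\Lambda-\int_0^1I(\hat p-p)\ge\Lambda-I(\xi).$$

Together with (4) and $\sup a\le\xi$, this gives (P3). Finally $\int p=\rho_*-\xi$, and Proposition 1 applies. ∎

Whenever $\xi/\omega\to\infty$, the saving is therefore asymptotic to $\xi$ as $d\to\infty$. Its exponent depends on the shape of $g$ near its maximum.

- For fractional thresholds uniform on $[\alpha_1,\alpha_2]\subset(0,1)$, we have $\rho_*=\alpha_1$ and $\hat p\equiv\alpha_1$. Then
$$\xi=\left(\frac{3(1-\alpha_2+\alpha_1)I(\alpha_1)^2}{d}\right)^{1/3}.$$
- If $g$ has a unique maximum at an interior point, with $\rho_*-g(u_*+s)\sim\chi s^2$ as $s\to0$ for some $\chi>0$, then
$$\xi\sim\left(\frac{15\sqrt\chi\,\Lambda^2}{16\,d}\right)^{2/5}.$$

## V. Summary and conclusions

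On random regular graphs of large degree, two rounds of messages solve the spread optimization problem to second order. For uniform thresholds no method, Max-Sum included, can improve on the resulting seed density by more than $O(\sqrt{\log d/d})$. This is of smaller order than the $d^{-1/3}$ gained over random seeding.

The results are asymptotic in $d$, and they assume unit weights and uniform costs. They do not determine the optimum for the degree-five benchmark or the Epinions network studied in [4], and they do not analyze Max-Sum itself. The next term in the expansion remains open, as does the extension to irregular degrees and node-dependent costs.

## Appendix A: Response of the score to one request

Let $\bar y=\mathbb EY'$ and $s^2=\Lambda^2+d^{-1/6}$, and let $f$ be the density of $Y'$. For every $y$, the maps

$$h\mapsto\frac1\nu\varphi\Big(\frac{y-h}\nu\Big),\qquad h\mapsto\Phi\Big(\frac{y-h}\nu\Big)$$

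have Lipschitz constants $O(d^{1/6})$ and $O(d^{1/12})$ respectively. Apply (F1) to $\sum_ja(U_j)$, with $M=O(d^{-1/3})$. Uniformly in $y$, we obtain

$$f(y)=\frac1s\varphi\Big(\frac{y-\bar y}s\Big)+O(d^{-1/6}),\qquad \mathbb P(Y'>y)=1-\Phi\Big(\frac{y-\bar y}s\Big)+O(d^{-1/4}).$$

In particular, $f=O(1)$.

Write $p=p(u')$ and $t=t(u')$. If $p\in\{0,1\}$, then (2) is trivial. Otherwise, the second estimate and the continuity bound for $I$ give

$$\varphi\Big(\frac{t-\bar y}s\Big)=I\big(p+O(d^{-1/4})\big)\ge I(p)-O(d^{-1/6}).$$

Since $\varphi$ is Lipschitz and $s=\Lambda+O(d^{-1/6})$, it follows that

$$f\ge \frac{I(p)}\Lambda-O(d^{-1/6})\quad\text{on }[t-a(u),t].$$

Now

$$\mathbb P(Y'+a(u)>t)=p+\int_{t-a(u)}^tf,$$

and $a(u)=O(d^{-1/3})$. This proves (2).

## Appendix B: Proof of the converse inequality

Condition on the labels. We may assume that they are distinct and that their empirical distribution function is within $o(1)$ of the uniform one. By (F3), we may work in the pairing model, counting edges with multiplicity and loops twice.

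**Discretization.** Round each $a_i$ down to a multiple of $1/d$. This does not increase $\sigma$. Each bracket in (3) has absolute value at most $d$, so the left side changes by at most $\delta\le M\delta d\omega$.

Next round each $u_i$ up to a multiple of $1/d$. Round each $k_i$ up to a multiple of $\lceil n/d\rceil$, or to $k$ if that is smaller. This adds at most $3n/d$ nodes to $B_i$, so it lowers the left side by at most $3M\delta$. It is therefore enough to prove (3) for rounded data.

A rounded family $\{(w_i,a_i,B_i)\}$ is determined by the set $W=\{w_1,\dots,w_k\}$ and four numbers for each $w_i$. These are $a_i$, $u_i$, $k_i$, and the index of the block of length $\lceil n/d\rceil$ that contains $i$. For given $W$, each number takes at most $d+1$ values. Since $\delta\ge1/d$, the number of families is at most

$$\sum_{k\le\delta n}\binom nk(d+1)^{4k}\le\left(\frac{e(d+1)^4}{\delta}\right)^{\delta n}\le d^{6\delta n}.\tag{5}$$

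**Elimination of the seed set.** Fix one family, and define

$$h_v=\sum_ia_i\,e(v,w_i)\mathbf 1[v\notin B_i],\qquad \bar h_v=\frac dn\sum_ia_i\mathbf 1[v\notin B_i],$$

$$X=\sum_ia_i\,e(w_i,B_i)+\sum_v\big(h_v-\bar h_v-\sigma\zeta_v\big)_+.$$

The variable $X$ does not involve $S$. For every $S$,

$$\begin{aligned}\sum_ia_i\,e(w_i,S\cup B_i)&=\sum_ia_i\,e(w_i,B_i)+\sum_{v\in S}h_v\\&\le X+\frac dn\sum_ia_i|S\setminus B_i|+\sigma\sum_{v\in S}\zeta_v.\end{aligned}\tag{6}$$

**Expectation.** The $d$ neighbors of a given node are within total variation distance $O(d^2/n)$ of independent uniform nodes. Up to this error, $h_v$ is a sum of $d$ independent variables in $[0,M]$, with total mean $\bar h_v$ and total variance at most $\sigma^2$.

The map $s\mapsto\mathbb E(sZ-t)_+$ is nondecreasing for $s\ge0$. So (F1) gives

$$\mathbb E\big(h_v-\bar h_v-\sigma\zeta_v\big)_+\le\sigma\psi(\zeta_v)+M+o(1).$$

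Hence, uniformly over families,

$$\mathbb EX\le\frac dn\sum_ia_i|B_i|+\sigma\sum_v\psi(\zeta_v)+Mn+o(n).\tag{7}$$

**Concentration.** The variable $X$ depends only on the partners of the at most $\delta dn$ half-edges at $W$. Reveal these partners one at a time.

Given the past, the conditional laws for two possible partners are related by a switching, which deletes two edges and inserts two. Each edge affects $X$ by at most $2M$. The martingale increments are thus at most $8M$, and Azuma's inequality gives

$$\mathbb P\big(X>\mathbb EX+30M\delta d\omega n\big)\le\exp\Big(-\frac{900}{128}\,\delta d\omega^2n\Big)\le d^{-7\delta n}.$$

By (5), w.h.p. this deviation occurs for no family. Combining this with (6) and (7) proves (3). ∎

## Appendix C: Lower bound for heterogeneous thresholds

Fix $\varepsilon\in(0,1)$. Let $K$ and $L$ be large constants depending on $q$ and $\varepsilon$, and put

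$$x=\max(\xi,L\omega),\qquad M=2x,\qquad\delta=\frac{3\Lambda^2}{d\varepsilon^2x^2},\qquad\zeta(u)=\min(K,z_{\hat p(u)}).$$

For large $d$, the numbers $M$ and $\delta$ lie in the ranges required by Proposition 2, and $x=O(d^{-1/3})$. We assume that (F2) holds, that (3) holds with $\zeta_v=\zeta(U_v)$, and that the labels are asymptotically equidistributed.

Suppose that a set $S$ of density at most $\rho_*-(1+2\varepsilon)x$ activates all nodes. After adding seeds, we may assume that its density is

$$\rho=\rho_*-(1+2\varepsilon)x+o(1).$$

We derive a contradiction. This proves the lower bound, with $2\varepsilon$ in place of $\varepsilon$.

**Step 1: enough seeds have high labels.** Let $s(u)=|\{v\in S:U_v\ge u\}|/n$ and $\eta=2d^{-1/3}$. We claim that, uniformly in $u\in(0,1)$,

$$s(u)\ge g(u)-2\eta-o(1).\tag{8}$$

The set $B=S\cup\{v:U_v<u\}$ has density $u+s(u)+o(1)$. Suppose $|B|\le(q(u)-2\eta)n$. Run the dynamics from $B$, and let $W$ be the first $\lfloor\eta n\rfloor$ nodes to activate. Each has at least $dq(u)$ neighbors in $B\cup W$, a set of density at most $q(u)-\eta$. Then (F2) gives $\eta^2|W|/n\le4/d$, contradicting $\eta^3=8/d$. This proves (8).

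**Step 2: a bound on $\Gamma(S)$.** The function $\zeta$ is bounded, nonincreasing and right-continuous. Write $\zeta(u)=\zeta(0)-\mu((0,u])$, where $\mu$ is a finite positive measure on $(0,1)$.

On the open set $\{\hat g>g\}$ the majorant $\hat g$ is locally affine, since otherwise a chord would give a smaller majorant. Hence $\mu$ is carried by $\{\hat g=g\}$. By Fubini's theorem and (8),

$$\begin{aligned}\frac1n\sum_{v\in S}\zeta(U_v)&=\zeta(0)\rho-\int s\,d\mu\\&\le\zeta(0)\rho_*-\int\hat g\,d\mu+O(d^{-1/3})=\int_0^1\zeta\hat p+O(d^{-1/3}).\end{aligned}$$

Where $\zeta=z_{\hat p}$, identity (1) gives $\psi(\zeta)+\zeta\hat p=I(\hat p)$. Elsewhere $\zeta=K$ and $\hat p<1-\Phi(K)$, so $\psi(\zeta)+\zeta\hat p\le\varphi(K)$. Therefore

$$0\le\Gamma(S)\le\Lambda+\varphi(K)+O(d^{-1/3}).\tag{9}$$

**Step 3: an accelerated activation order.** Starting from $A=S$, add the remaining nodes one at a time, as follows.

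- If the inactive node $v$ of smallest label has $q(U_v)\le|A|/n+\varepsilon x$, add it and call it *free*.
- Otherwise, add a node with at least $\theta_v$ neighbors in $A$ and call it *paid*.

In the second case such a node exists: take the first node outside $A$ to activate in the true dynamics from $S$.

At every moment, $A$ is the union of $S$, a set $\{v:U_v<u\}$, and the nodes paid so far. For the $j$-th node $v_j$ added, define its deficit

$$y_j=q(U_{v_j})-\rho-\frac{j-1}n.$$

Free nodes have $y_j\le\varepsilon x$, and paid nodes have $y_j>\varepsilon x$.

Let $H(y)=y^2$ for $0\le y\le M$, and $H(y)=2My-M^2$ for $y>M$. The function $F(y)=H((y-\varepsilon x)_+)$ is convex and nondecreasing, and it vanishes at the deficits of free nodes.

By convexity, exchanging two thresholds that are out of order does not increase $\sum_jF(y_j)$. So the sum does not increase if the thresholds are sorted. By monotonicity, it does not increase if the $j$-th of them is then replaced by the $j$-th smallest threshold in all of $V$. Letting $n\to\infty$ in the resulting sum, we find

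$$\frac dn\sum_{\text{paid}}H(y_j)\ge d\int_0^1\big(g-\rho_*+(1+\varepsilon)x\big)_+^2-o(1).$$

Here we used that the integrand vanishes for $u>1-\rho$, and that its argument never exceeds $M$.

Since $g\le\rho_*$, we have $(g-\rho_*+(1+\varepsilon)x)_+\ge(1+\varepsilon)(g-\rho_*+x)_+$. Together with $x\ge\xi$ and (4), this yields

$$\frac dn\sum_{\text{paid}}H(y_j)\ge(1+\varepsilon)^2\Lambda^2-o(1).\tag{10}$$

**Step 4: the contradiction.** List the paid nodes in order as $w_1,w_2,\dots$, and re-index their deficits as $y_1,y_2,\dots$. By (10), there is a least $k$ with

$$\frac dn\sum_{i\le k}H(y_i)\ge(1+\varepsilon)\Lambda^2.$$

Each term $H(y_i)$ is at least $\varepsilon^2x^2$, so $k\le\delta n$.

Put $a_i=\min(y_i,M)$, so that $H(y_i)=2a_iy_i-a_i^2$. The active set just before $w_i$ is added has the form $S\cup B_i$ required in Proposition 2. The corresponding bracket in (3) is at least $dy_i$. Using (3) and $2\sigma\Gamma\le\sigma^2+\Gamma^2$, we obtain

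$$(1+\varepsilon)\Lambda^2\le\frac{2d}n\sum_ia_iy_i-\sigma^2\le\Gamma(S)^2+2CM(1+\delta d\omega).$$

Now $M=O(d^{-1/3})$ and $M\delta d\omega\le6\Lambda^2/(\varepsilon^2L)$. By (9), if $K$ and $L$ are chosen large enough, the right side is smaller than $(1+\varepsilon)\Lambda^2$ for all large $d$. This is the required contradiction. ∎

## References

[1] M. Granovetter, Threshold models of collective behavior, *Am. J. Sociol.* 83 (1978), 1420.

[2] D. Kempe, J. Kleinberg and É. Tardos, Maximizing the spread of influence through a social network, *Proc. KDD* (2003).

[3] N. Chen, On the approximability of influence in social networks, *SIAM J. Discrete Math.* 23 (2009), 1400.

[4] F. Altarelli, A. Braunstein, L. Dall'Asta and R. Zecchina, Optimizing spread dynamics on graphs by message passing, *J. Stat. Mech.* (2013), P09011; arXiv:1203.1426.

[5] A. Guggiola and G. Semerjian, Minimal contagious sets in random regular graphs, *J. Stat. Phys.* 158 (2015), 300; arXiv:1407.7361.

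[6] M. Jankola, F. Behrens, C. Koller and L. Zdeborová, Minority takeover in majority dynamics: searching for rare initializations via the history passing algorithm, arXiv:2512.16021.

[7] A. Coja-Oghlan, U. Feige, M. Krivelevich and D. Reichman, Contagious sets in expanders, *Proc. SODA* (2015); arXiv:1306.2465.

[8] U. Feige, M. Krivelevich and D. Reichman, Contagious sets in random graphs, *Ann. Appl. Probab.* 27 (2017), 2675.

[9] O. Angel and B. Kolesnik, Large deviations for subcritical bootstrap percolation on the Erdős–Rényi graph, *J. Stat. Phys.* 185 (2021).

[10] E. Ackerman, O. Ben-Zwi and G. Wolfovitz, Combinatorial model and bounds for target set selection, *Theor. Comput. Sci.* 411 (2010), 4017.

[11] D. Reichman, New bounds for contagious sets, *Discrete Math.* 312 (2012), 1812.

[12] J. Balogh and B. Pittel, Bootstrap percolation on the random regular graph, *Random Struct. Algorithms* 30 (2007), 257.

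[13] L. Cianfanelli, S. Messina, G. Como and F. Fagnani, Optimal interventions on the Linear Threshold Model in large-scale networks, arXiv:2605.11337.

[14] P. Dreyer and F. Roberts, Irreversible $k$-threshold processes: graph-theoretical threshold models of the spread of disease and of opinion, *Discrete Appl. Math.* 157 (2009), 1615.

[15] C.-L. Chang and Y.-D. Lyuu, Spreading of messages in random graphs, *Theory Comput. Syst.* 48 (2011), 389.

[16] J. Hirvonen, J. Rybicki, S. Schmid and J. Suomela, Large cuts with local algorithms on triangle-free graphs, arXiv:1402.2543.

[17] A. El Alaoui, A. Montanari and M. Sellke, Local algorithms for maximum cut and minimum bisection on locally treelike regular graphs of large degree, arXiv:2111.06813.

[18] L. Goldstein, Bounds on the constant in the mean central limit theorem, *Ann. Probab.* 38 (2010), 1672.

[19] J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, *Mem. Amer. Math. Soc.* 195 (2008).

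[20] N. Wormald, Models of random regular graphs, in *Surveys in Combinatorics 1999*, Cambridge University Press, 239.
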